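\documentclass[letterpaper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem*{upperthm}{Theorem \ref{upper}}
\newtheorem*{lowerthm}{Theorem \ref{lower}}
\newtheorem*{limitthm}{Theorem \ref{limit}}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}

\title{Coprime consecutive divisors and the Erd\H{o}s--Simonovits problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $g(k)$ be the largest number of coprime pairs of consecutive divisors of a squarefree number with $k$ prime factors. We prove that $g(k)^{1/k}$ converges, and that the limit lies between $\sqrt3$ and $1.86$. The earlier bounds had bases $1.618\ldots$ and $1.889\ldots$. The upper bound extends to arbitrary integers, where it lowers an exponent of Erd\H{o}s and Tenenbaum from $0.918\ldots$ to $0.896$.
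\end{abstract}

\section{Introduction}

How often can two consecutive divisors of an integer be coprime? Write $1=d_1<\cdots<d_{\tau(n)}=n$ for the divisors of $n$, and put
\[
f(n)=\big|\{i : \gcd(d_i,d_{i+1})=1\}\big|,
\qquad
g(k)=\max_{\substack{n\text{ squarefree}\\ \omega(n)=k}} f(n).
\]
The function $f$ was studied by Erd\H{o}s and Hall \cite{eh}. Erd\H{o}s and Simonovits showed that
\[
(\sqrt2+o(1))^k<g(k)<(2-c)^k
\]
for some $c>0$, and the problem of determining the growth of $g(k)$ is part of Problem 1100 in the collection \cite{bloom}. Erd\H{o}s and Tenenbaum \cite{et} proved that for all $n$,
\begin{align}\label{old}
f(n)\ll\tau(n)^{\log_2 3-2/3}=\tau(n)^{0.918\ldots},
\end{align}
so that $g(k)\ll(3/2^{2/3})^k=(1.889\ldots)^k$. Our main result, proved in section 5, shows that this exponent is not optimal.

\begin{upperthm}
Let $\kappa=\log_2 6.433$. For every positive integer $n$,
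\[
f(n)^3\le\big(1+7\log\tau(n)\big)\,\tau(n)^{\kappa}.
\]
In particular $f(n)\ll\tau(n)^{0.896}$ and $g(k)\ll1.86^k$.
\end{upperthm}

To obtain \eqref{old} it is enough to know that a pair $(a,b)$ counted by $f(n)$ is determined by each of $a$, $b$ and $ab$. We also use the fact that the intervals $(a,b]$ are disjoint. They stay disjoint when we multiply them all by a random divisor $N$ of $n$, and coprimality lets us recover $N$ from the endpoints $aN$ and $bN$. This gives many distinct short intervals with few possible endpoints. The resulting inequality is proved in section 4.

Lower bounds for $g(k)$ are most easily stated in terms of subset sums. For $w\in\mathbb{R}^k$ and $S\subseteq[k]=\{1,\ldots,k\}$, write $w(S)=\sum_{i\in S}w_i$.

\begin{defn}
A pair $(A,B)$ of disjoint subsets of $[k]$ is \emph{critical} for $w$ if $w(A)<w(B)$ and no set $S$ other than $A$ and $B$ has $w(A)\le w(S)\le w(B)$. Its \emph{gap} is $w(B)-w(A)$.
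\end{defn}

By Lemma \ref{weights} below, $g(k)$ is the largest number of critical pairs for $k$ positive weights. Such pairs also occur in the study of Boolean term orders and comparative probability orders \cite{maclagan,css}. Chevyrev, Searles and Slinko \cite{css} gave weights with a Fibonacci number of flippable pairs, which are critical pairs of a special kind. Hence $g(k)\gg(1.618\ldots)^k$. This bound and \eqref{old} have the best exponential rates that we know of in the literature. In section 3 we use ternary expansions to raise the base to $\sqrt3$.

\begin{lowerthm}
For $r\ge1$, $g(2r+1)$ is at least the constant term of $(z^{-1}+1+z)^r$. In particular $g(k)\gg3^{k/2}/\sqrt{k}$.
\end{lowerthm}

In the next section we settle the question of whether $g$ has an exponential growth rate at all.

\begin{limitthm}
The limit $\rho=\lim_{k\to\infty}g(k)^{1/k}$ exists, and $g(k)\le3k^3\rho^k$ for every $k\ge1$.
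\end{limitthm}

Together the three theorems give
\[
1.732\ldots=\sqrt3\le\rho<1.86.
\]
This falls short of a complete solution of the Erd\H{o}s--Simonovits problem, since we do not determine the value of $\rho$.

\section{Existence of the growth rate}

Call $w$ \emph{generic} if its $2^k$ subset sums are distinct.

\begin{lem}\label{weights}
The largest number of critical pairs for a vector $w\in\mathbb{R}_{>0}^k$ is $g(k)$, and it is attained by a generic $w$. The function $g$ is nondecreasing.
\end{lem}
\begin{proof}
If $n=p_1\cdots p_k$ is squarefree, then $w_i=\log p_i$ is generic and has exactly $f(n)$ critical pairs.

Conversely, let $w\in\mathbb{R}_{>0}^k$. A critical pair stays critical under a small perturbation, so we may assume that $w$ is generic. Rescale $w$ so that any two subset sums differ by more than $k$. By Bertrand's postulate there are primes $p_i$ with $w_i<\log_2p_i\le w_i+1$. Then
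\[
w(S)\le\log_2\prod_{i\in S}p_i\le w(S)+k
\]
for every $S$. Thus the products are distinct and are ordered in the same way as the sums, and each critical pair is counted by $f(p_1\cdots p_k)$.

Finally, adding a new weight larger than $w([k])$ preserves all critical pairs, so $g(k+1)\ge g(k)$.
\end{proof}

We would like to combine several copies of an extremal $w$ and move across a critical pair in every copy at once. This needs the gaps to be equal, which we arrange by rounding.

\begin{lem}\label{product}
For all $k,m\ge1$ we have
\[
g(mk+1)\ge\left(\frac{g(k)}{3k^3}\right)^m.
\]
\end{lem}
\begin{proof}
Let $w\in\mathbb{R}_{>0}^k$ be generic, with $g(k)$ critical pairs. The polyhedron
\[
\{x\in\mathbb{R}^k : x(B)-x(A)\ge1\text{ whenever }w(B)>w(A)\}
\]
is nonempty and lies in the positive orthant, so it has a vertex. A vertex solves a nonsingular linear system with coefficients in $\{-1,0,1\}$ and right hand sides equal to $1$. By Cramer's rule its coordinates are at most $k!$. We replace $w$ by this vertex, which has the same critical pairs. All gaps now lie between $1$ and $k\cdot k!<2^{k^2}$, so some interval $[\delta,2\delta)$ contains the gaps of at least $g(k)/k^2$ critical pairs. Rescale $w$ so that $\delta=k$.

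Put $u_i=\lfloor w_i\rfloor$, so that $0\le w(S)-u(S)<k$ for all $S$. A pair with gap in $[k,2k)$ has $0<u(B)-u(A)<3k$. Hence there are an integer $t\ge1$ and a set $\cF$ of at least $g(k)/(3k^3)$ critical pairs such that
\[
w(B)-w(A)\ge k,\qquad u(B)-u(A)=t\qquad\text{for all }(A,B)\in\cF.
\]
If two sets have the same value of $u$, their values of $w$ differ by less than $k$. Since the pairs in $\cF$ are critical, it follows that for $(A,B)\in\cF$,
\begin{equation}\label{extreme}
\begin{aligned}
u(S)=u(A),\ S\ne A&\implies w(S)<w(A),\\
u(S)=u(B),\ S\ne B&\implies w(S)>w(B).
\end{aligned}
\end{equation}

Choose an integer $L>u([k])$ and a number $0<\epsilon<1/(2m\,w([k]))$. For $i\in[k]$ and $0\le j<m$, give the element $(i,j)$ the weight $L^ju_i+\epsilon w_i$. Give one further element $*$ the weight $t\sum_{j<m}L^j-\frac12$. These $mk+1$ weights are positive.

Consider a subset of these elements, and let $S_j$ be the set of $i$ for which it contains $(i,j)$. Its weight is the sum of a main part in $\frac12\mathbb{Z}$ and the remainder $\epsilon\sum_jw(S_j)\in[0,\frac12)$. The main part is an integer exactly when $*$ is absent, and by the choice of $L$ it also determines every $u(S_j)$.

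For any choice of pairs $(A_j,B_j)\in\cF$, $0\le j<m$, the sets
\[
A'=\{*\}\cup\bigcup_j\big(A_j\times\{j\}\big),
\qquad
B'=\bigcup_j\big(B_j\times\{j\}\big)
\]
are disjoint, and the main part of $B'$ exceeds that of $A'$ by exactly $\frac12$. By \eqref{extreme}, $A'$ is the unique heaviest set with its main part, and $B'$ is the unique lightest set with its main part. So $(A',B')$ is critical. This gives $|\cF|^m$ critical pairs, and Lemma \ref{weights} completes the proof.
\end{proof}

\begin{thm}\label{limit}
The limit $\rho=\lim_{k\to\infty}g(k)^{1/k}$ exists, and $g(k)\le3k^3\rho^k$ for every $k\ge1$.
\end{thm}
\begin{proof}
Fix $k$ and apply Lemma \ref{product} with $m=\lfloor(K-1)/k\rfloor$. As $g$ is nondecreasing, we get
\[
\liminf_{K\to\infty}g(K)^{1/K}\ge\left(\frac{g(k)}{3k^3}\right)^{1/k}.
\]
The upper limit of the right hand side as $k\to\infty$ is $\limsup_k g(k)^{1/k}$, which is at most $2$. So the limit exists, and the same inequality gives the second claim.
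\end{proof}

\section{A lower bound from ternary expansions}

Adding $11\ldots1$ to a number in base $3$ changes every digit, whatever the carries may be. If we use one element for each position and each nonzero digit, the two numbers are therefore encoded by disjoint sets. We also have to keep away the sets which use two digits in the same position, and the next lemma shows that their size gives them away.

Let $s(x)$ be the number of nonzero ternary digits of an integer $x\ge0$. Fix $r\ge1$, let $E=\{0,\ldots,r-1\}\times\{1,2\}$, and for $S\subseteq E$ put $v(S)=\sum_{(i,a)\in S}a3^i$. If $0\le x<3^r$ has ternary digits $x_0,\ldots,x_{r-1}$, define
\[
D(x)=\{(i,x_i) : x_i\ne0\}\subseteq E.
\]

\begin{lem}\label{unique}
Let $0\le x<3^r$. The only set $S\subseteq E$ with $v(S)=x$ and $|S|=s(x)$ is $D(x)$.
\end{lem}
\begin{proof}
We first check that $s(y+a3^i)\le s(y)+1$ for all $y,i\ge0$ and $a\in\{1,2\}$. If there is no carry, only one digit changes. If there is a carry, the digit in position $i$ was already nonzero. The carry then turns a run of $2$s, possibly empty, into $0$s and increases one further digit. In both cases at most one zero digit becomes nonzero.

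It follows that $x$ is not a sum of fewer than $s(x)$ numbers of the form $a3^i$, even with repetitions. If $S$ contained both $(i,1)$ and $(i,2)$, replacing $3^i+2\cdot3^i$ by $3^{i+1}$ would give such a sum. So $S$ has at most one element in each position, and $S=D(x)$ by uniqueness of the ternary expansion.
\end{proof}

\begin{thm}\label{lower}
For $r\ge1$, $g(2r+1)$ is at least the constant term of $(z^{-1}+1+z)^r$. In particular $g(k)\gg3^{k/2}/\sqrt{k}$.
\end{thm}
\begin{proof}
Let $M=3^{r+1}$ and $T=(3^r-1)/2$. Give $(i,a)\in E$ the weight $M+a3^i$, and give one further element $*$ the weight $T+\frac12$. All subset sums lie in $\frac12\mathbb{Z}$, and a sum is an integer exactly when $*$ is absent. A set $S\subseteq E$ has weight $M|S|+v(S)$, which determines $|S|$ and $v(S)$ because $v(S)<M$. By Lemma \ref{unique}, each of $D(x)$ and $D(x)\cup\{*\}$ is the only set of its weight.

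For $0\le x<3^r$, let $y\in[0,3^r)$ be the residue of $x+T$ modulo $3^r$. All $r$ digits of $T$ are $1$, so
\[
y_i\equiv x_i+1+c_i\pmod3,
\]
where the carry $c_i\in\{0,1\}$ depends only on $x_0,\ldots,x_{i-1}$. Thus $y_i\ne x_i$ for every $i$, and $D(x)$ and $D(y)$ are disjoint.

Suppose that $s(x)=s(y)$. If $y=x+T$, take the pair
\[
\big(D(y),\ D(x)\cup\{*\}\big).
\]
Otherwise $y=x-T-1$, and we take the pair
\[
\big(D(y)\cup\{*\},\ D(x)\big).
\]
In both cases the second set is heavier than the first by exactly $\frac12$, so the pair is critical. The position of $*$ tells us which case occurred, so different values of $x$ give different pairs.

It remains to count the $x$ with $s(x)=s(y)$. Once $x_0,\ldots,x_{i-1}$ are fixed, one choice of $x_i$ has $x_i=0$, another has $y_i=0$, and the third has neither. These choices contribute $1$, $-1$ and $0$ to $s(y)-s(x)$. Therefore
\[
\sum_{0\le x<3^r}z^{s(y)-s(x)}=(z^{-1}+1+z)^r,
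\]
and the first claim follows from Lemma \ref{weights}. The constant term is the central trinomial coefficient, which is asymptotic to $3^{r+1/2}/(2\sqrt{\pi r})$. Since $g$ is nondecreasing, this gives the second claim.
\end{proof}

\section{An inequality for disjoint intervals with coprime endpoints}

The following lemma is a weighted form of a familiar argument: a graph with its vertices on a line has few short edges, so if it has many edges then many of them pass over a single point.

\begin{lem}\label{interval}
Let $\cC$ be a finite set of pairs $(a,b)$ of coprime positive integers with $a<b$, such that the intervals $(a,b]$ are pairwise disjoint. Let $\alpha$ and $\gamma$ be finitely supported probability distributions on the positive integers, and let $\mu$ be the smallest nonzero value of $\alpha$. Then
\[
\bigg(\sum_{(a,b)\in\cC}\ \sum_{N\ge1}\sqrt{\alpha(aN)\,\alpha(bN)\,\gamma(N)}\bigg)^2\le1+\log\frac1\mu.
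\]
\end{lem}
\begin{proof}
For $X<Y$, define $\ell(X,Y)=\sum_{X<Z\le Y}\alpha(Z)$. In what follows, sums over $(a,b,N)$ are restricted to $(a,b)\in\cC$ and $\alpha(aN)\alpha(bN)>0$, so that $\ell(aN,bN)>0$.

For fixed $N$ the intervals $(aN,bN]$ are disjoint, so their $\alpha$-measures add up to at most $1$. Averaging over $N$ gives
\begin{align}\label{short}
\sum_{a,b,N}\gamma(N)\,\ell(aN,bN)\le1.
\end{align}

Next fix $X$, let $Y_1<\cdots<Y_q$ be the points of the support of $\alpha$ which exceed $X$, and put $s_j=\ell(X,Y_j)$. If $q\ge1$, then
\[
\sum_{j=1}^q\frac{\alpha(Y_j)}{\ell(X,Y_j)}
=1+\sum_{j=2}^q\frac{s_j-s_{j-1}}{s_j}
\le1+\log\frac{s_q}{s_1}
\le1+\log\frac1\mu.
\]
The map $(a,b,N)\mapsto(aN,bN)$ is injective, because $N=\gcd(aN,bN)$. Multiplying the last bound by $\alpha(X)$ and summing over $X$, we obtain
\begin{align}\label{few}
\sum_{a,b,N}\frac{\alpha(aN)\,\alpha(bN)}{\ell(aN,bN)}\le1+\log\frac1\mu.
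\end{align}
The lemma follows from \eqref{short}, \eqref{few} and the Cauchy--Schwarz inequality.
\end{proof}

\section{The upper bound for arbitrary integers}

We apply Lemma \ref{interval} with distributions under which the exponents of the primes are independent. H\"older's inequality then reduces the problem to a single prime power. Brady \cite{brady} made a reduction of this kind to extend an inequality for small divisors from squarefree numbers to all numbers. The estimate that we need for prime powers is the following.

\begin{lem}\label{local}
Let $\kappa=\log_2 6.433$. For every $m\ge1$ there are finitely supported probability distributions $\alpha_m,\gamma_m$ on $\{0,1,2,\ldots\}$ such that every nonzero value of $\alpha_m$ is at least $(m+1)^{-7}$, and such that the numbers
\[
S_m(u)=\sum_{j\ge0}\sqrt{\alpha_m(u+j)\,\alpha_m(j)\,\gamma_m(j)},\qquad0\le u\le m,
\]
are positive and satisfy
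\[
\sum_{u=0}^mS_m(u)^{-2}\le(m+1)^\kappa.
\]
\end{lem}
\begin{proof}
We list the values of each distribution starting from $0$. The condition on the nonzero values of $\alpha_m$ is immediate in each case. Note that $0.96^2+0.28^2=1$, and that $\kappa>8/3$ because $2^{8/3}<6.35$.

For $m=1$, take $\alpha_1=(0.6,\,0.385,\,0.015)$ and $\gamma_1=(0.96^2,\,0.28^2)$. Then
\begin{align*}
S_1(0)&=0.96\cdot0.6+0.28\cdot0.385=0.6838,\\
S_1(1)&=0.96\sqrt{0.231}+0.28\sqrt{0.005775}
>0.96\cdot0.4806+0.28\cdot0.07599>0.4826.
\end{align*}
Hence $S_1(0)^{-2}+S_1(1)^{-2}<2.139+4.294=2^\kappa$.

For $m=2$, take $\alpha_2=(\frac12,\frac14,\frac14)$ and $\gamma_2=\gamma_1$. Then
\[
S_2(0)=0.55,\qquad
S_2(1)=\frac{0.96}{\sqrt8}+0.07>0.409,\qquad
S_2(2)=\frac{0.96}{\sqrt8}>0.339,
\]
and the sum is less than $3.31+5.98+8.71=18<3^{8/3}$.

For $m\ge3$, take $\gamma_m(0)=1$, $\alpha_m(0)=\frac12$, and $\alpha_m(j)=\frac1{2m}$ for $1\le j\le m$. Then $S_m(0)^{-2}=4$ and $S_m(u)^{-2}=4m$ for $1\le u\le m$, so the sum is $4(1+m^2)$. At $m=3$ this is $40<4^{8/3}$. The ratio $(1+m^2)/(m+1)^{8/3}$ is decreasing, since its derivative has the sign of $-(m^2-3m+4)$. So the bound holds for all $m\ge3$.
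\end{proof}

\begin{thm}\label{upper}
Let $\kappa=\log_2 6.433$. For every positive integer $n$,
\[
f(n)^3\le\big(1+7\log\tau(n)\big)\,\tau(n)^{\kappa}.
\]
In particular $f(n)\ll\tau(n)^{0.896}$ and $g(k)\ll1.86^k$.
\end{thm}
\begin{proof}
Write $n=\prod_ip_i^{m_i}$, and let $\cC$ be the set of coprime pairs $(a,b)$ of consecutive divisors of $n$, with $a<b$. Define probability distributions on the integers composed of the primes $p_i$ by
\[
\alpha\Big(\prod_ip_i^{j_i}\Big)=\prod_i\alpha_{m_i}(j_i),
\qquad
\gamma\Big(\prod_ip_i^{j_i}\Big)=\prod_i\gamma_{m_i}(j_i).
\]
The support of $\alpha$ may include numbers which do not divide $n$, as Lemma \ref{interval} allows. Every nonzero value of $\alpha$ is at least $\tau(n)^{-7}$. For a divisor $d=\prod_ip_i^{u_i}$ of $n$, put $S(d)=\prod_iS_{m_i}(u_i)$.

Let $(a,b)\in\cC$. Each $p_i$ divides at most one of $a$ and $b$, so $ab$ divides $n$ and
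\[
\sum_{N\ge1}\sqrt{\alpha(aN)\,\alpha(bN)\,\gamma(N)}=S(ab).
\]
By Lemma \ref{interval},
\begin{align}\label{first}
\bigg(\sum_{(a,b)\in\cC}S(ab)\bigg)^2\le1+7\log\tau(n).
\end{align}
The products $d_id_{i+1}$ increase strictly with $i$, so the divisors $ab$ are distinct. By Lemma \ref{local},
\begin{align}\label{second}
\sum_{(a,b)\in\cC}S(ab)^{-2}\le\sum_{d\mid n}S(d)^{-2}
=\prod_i\sum_{u=0}^{m_i}S_{m_i}(u)^{-2}\le\tau(n)^\kappa.
\end{align}
H\"older's inequality gives
\[
f(n)=\sum_{(a,b)\in\cC}S(ab)^{2/3}S(ab)^{-2/3}
\le\bigg(\sum_{(a,b)\in\cC}S(ab)\bigg)^{2/3}\bigg(\sum_{(a,b)\in\cC}S(ab)^{-2}\bigg)^{1/3}.
\]
Cubing this and using \eqref{first} and \eqref{second} proves the inequality. The remaining claims hold because $\kappa/3<0.896$ and $6.433<1.86^3=6.434856$.
\end{proof}

\begin{rem}
If we take $N=1$ always, that is $\gamma_1(0)=1$, then the best choice for $m=1$ is $\alpha_1=(\frac23,\frac13)$. It gives $S_1(0)^{-2}+S_1(1)^{-2}=\frac{27}{4}$, whose cube root is the base $3/2^{2/3}$ of Erd\H{o}s and Tenenbaum. So the improvement over \eqref{old} comes entirely from the random multiplier.
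\end{rem}

\begin{thebibliography}{9}

\bibitem{bloom}
T.~F. Bloom, \emph{Erd\H{o}s Problems}, Problem 1100, \texttt{www.erdosproblems.com/1100}.

\bibitem{brady}
Z. Brady, General divisor function inequalities and the third cumulant, arXiv preprint, 2015.

\bibitem{css}
I. Chevyrev, D. Searles and A. Slinko, On the number of facets of polytopes representing comparative probability orders, \emph{Order} 30 (2013), 749--761.

\bibitem{eh}
P. Erd\H{o}s and R.~R. Hall, On some unconventional problems on the divisors of integers, \emph{J. Austral. Math. Soc. Ser. A} 25 (1978), 479--485.

\bibitem{et}
P. Erd\H{o}s and G. Tenenbaum, Sur les fonctions arithm\'etiques li\'ees aux diviseurs cons\'ecutifs, \emph{J. Number Theory} 31 (1989), 285--311.

\bibitem{maclagan}
D. Maclagan, Boolean term orders and the root system $B_n$, \emph{Order} 15 (1998/99), 279--295.

\end{thebibliography}

\end{document}
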